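\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{A Census of Unholey Ghost Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all lagrangians $P(X)$ that are the tree-level Thomas-Fermi limit of a
renormalizable scalar theory with a positive quartic interaction. Up to any prescribed
value of $X$, each of them is also the limit of an asymptotically free theory. For smooth
flows we bound the error of the approximation, down to and including the condensation point.
\end{abstract}

A matter model obeys the null-energy condition (NEC) if $T_{\mu\nu}n^\mu n^\nu\geq 0$ for
every null vector $n^\mu$. For a lagrangian ${\cal L}=M^4P(X)$, with
$X=g^{\mu\nu}\theta_{,\mu}\theta_{,\nu}$, this amounts to $P'\geq0$. Ghost condensation
\cite{ark} takes place at a minimum of $P$, so an analytic $P$ violates the NEC on one side
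of the condensation point. On that side the condensate has a gradient instability
\cite{hsu} and develops holes \cite{kro}.

Bili\'c, Tupper and Viollier \cite{btv} removed the unstable side by applying the
Thomas-Fermi approximation to the renormalizable $\lambda|\Phi|^4$ theory. They obtained
the `unholey' condensate
\begin{equation}
P(X)=\tfrac14\,(X-1)_+^2\,,\qquad x_+\equiv\max(x,0)\,,
\label{btv}
\end{equation}
and its gauged version. For other functions $P$ their construction requires a
nonrenormalizable potential, and even the progenitor of (\ref{btv}) has a Landau pole.

Later ultraviolet (UV) completions of general $P(X)$ have likewise been partial. They use a
complex field with a general potential \cite{br,brv}, a curved field space \cite{tw,mn} or,
for the ghost condensate, a Lorentz-violating gravitational sector \cite{is}. In the
opposite direction, particular scalar models have been solved and found to have a sound speed
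above the conformal value \cite{hfn}, or even close to that of light \cite{moo}. To our
knowledge, the question of which functions $P$ have a renormalizable origin has remained
open. It has also been objected \cite{brv} that a complex field cannot describe the
condensation point, where its phase is undefined.

In this note we answer that question for any number of scalar fields, by three necessary
and sufficient conditions on $P$. They admit, for example, every polynomial ghost condensate
on a bounded range with $P'\geq0$ and $P''>0$, and they exclude $(X-1)_+^3$. We then show
that the completions reproduce the nonlinear dynamics of $P(X)$, with no lower bound on $P'$
required. Finally we remove the Landau pole.

Consider $N$ real scalars $\chi$ with
\begin{equation}
{\cal L}=M^4\left[\frac{1}{2m^2}\,g^{\mu\nu}\chi_{,\mu}\cdot\chi_{,\nu}-v(\chi)\right],
\qquad v=\sum_{k=0}^4v_k\,,
\label{L}
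\end{equation}
where $v_k$ is a homogeneous polynomial of degree $k$. We assume that $v_4(\chi)>0$ for
$\chi\neq0$, and that $v$ is invariant under a $U(1)$ generated by an antisymmetric matrix
$Q\neq0$. The theory is renormalizable, its loop-counting parameter is $m^4/M^4$, and all its
classical configurations obey the NEC. Put
\begin{equation}
\chi={\rm e}^{m\theta Q}\psi\,,\qquad s=\tfrac12|Q\psi|^2 .
\label{rot}
\end{equation}
The Thomas-Fermi approximation drops the derivatives of $\psi$ and leaves
${\cal L}=M^4(Xs-v)$. The equations for $\psi$ are then algebraic, and we take the solution
of lowest free energy:
\begin{equation}
P(X)=\max_\psi\,\left[Xs(\psi)-v(\psi)\right].
\label{P}
\end{equation}
For $X>0$, $M^4P$ is the tree-level pressure at chemical potential $m\sqrt X$. When
(\ref{P}) holds we say that (\ref{L}) {\em completes} $P$. A single complex field with
$v=s+s^2$ gives (\ref{btv}).

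Neutral fields enlarge the possibilities. Take one complex field of unit charge, two real
neutral fields $y_1,y_2$, and
\begin{equation}
v=s+sy_1^2-\tfrac23y_1^3+3(s-y_1)^2+3(y_1^2+y_2^2-1)^2 .
\label{ex}
\end{equation}
Let $X=1+\sigma^2$ with $0\leq\sigma\leq1$, and let $\delta=s-y_1$. Then
\begin{equation}
v-Xs+\tfrac23\sigma^3=\tfrac13(s-\sigma)^2(s+2\sigma)
+\tfrac13\delta^2(9-3y_1-\delta)+3(y_1^2+y_2^2-1)^2 .
\label{ex2}
\end{equation}
This vanishes at $s=y_1=\sigma$, $y_2^2=1-\sigma^2$, and is nonnegative if
$3y_1+\delta\leq9$. Elsewhere we use the fact that it is at least $v-2s$. For $y_1\geq2$,
\[
v-2s\geq\tfrac13y_1^3-y_1+\left[3\delta^2+\delta(y_1^2-1)+3(y_1^2-1)^2\right]>0\,.
\]
In the remaining case $y_1<2$ and $\delta>3$, so that
$v-2s\geq3\delta^2-\delta-\frac{22}{3}>0$. Hence $P=\frac23(X-1)_+^{3/2}$ for $1\leq X\leq2$,
and also for $X<1$ since the maximum at $X=1$ has $s=0$. This equation of state is usually
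derived from a $|\Phi|^6$ interaction \cite{bk}. Here it is exact at finite couplings, with
no expansion in inverse heavy masses.

To state the general result, recall that a function is semialgebraic if its graph is a finite
union of sets defined by finitely many polynomial equations and inequalities. We use the
following standard facts \cite{bcr}. Derivatives, compositions and partial maxima of
semialgebraic functions are semialgebraic (Tarski-Seidenberg). A continuous semialgebraic
function of one variable $x$ obeys a nontrivial polynomial equation and is analytic outside a
finite set. On each side of any point $x_0$ it is a convergent power series in
$|x-x_0|^{1/k}$ for some integer $k$ (Puiseux). Below, $c$ and $C$ denote positive constants
that may change from line to line.

\medskip\noindent
{\bf (A)} {\it A function $P$ on the real line is completed by a theory of the form
(\ref{L}) if and only if
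\begin{enumerate}
\item[(i)] $P$ is semialgebraic;
\item[(ii)] $P$ is convex, and there are $X_c$ and $\kappa>0$ such that $P$ is constant for
$X\leq X_c$ and $P''\geq\kappa$ at all but finitely many $X>X_c$;
\item[(iii)] as $X\to\infty$, $P=aX^2+bX^{3/2}+R(X)$ with $a>0$, $b\geq0$, $R=o(X^{3/2})$
and $R\geq-CX$.
\end{enumerate}
One complex field of unit charge and finitely many neutral fields always suffice.}
\medskip

We begin with necessity. By (\ref{P}), $P$ is semialgebraic. As a maximum of linear functions
of nonnegative slope, it is convex and nondecreasing, and it is not constant because $Q\neq0$.
Wherever $P'$ exists, it equals the value of $s$ at any maximizer.

Split $\psi=(z,y)$, with $y$ in the kernel of $Q$ and $z$ orthogonal to it, and define
$\Lambda=\max_{z\neq0}v_4(z,0)/s(z)^2$. Let $P$ be analytic at $X_0$ with
$\sigma=P'(X_0)>0$, and let $(z,y)$ be a maximizer there. The quartic polynomial
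\[
f(r)=v(rz,y)-X_0\sigma r^2+P(X_0)
\]
is nonnegative for all real $r$ and vanishes at $r=1$. It has no linear term, because the
symmetry forbids terms in $v$ that are linear in $z$. Therefore
\[
f(r)=(r-1)^2(\gamma_4r^2+2\gamma r+\gamma)\,,\qquad \gamma_4=v_4(z,0)\,,
\]
and nonnegativity requires $0\leq\gamma\leq\gamma_4$. For $r\geq0$ this gives
$f(r)\leq\Lambda(\sigma r^2-\sigma)^2$. Using $(rz,y)$ as a trial point in (\ref{P}), with
$\sigma r^2=\sigma+(X-X_0)/(2\Lambda)$, we find
\begin{equation}
P(X)\geq P(X_0)+\sigma(X-X_0)+\frac{(X-X_0)^2}{4\Lambda}\,,\qquad X\geq X_0\,.
\label{strong}
\end{equation}
Thus $P''\geq1/(2\Lambda)$ at every regular point with $P'>0$. It follows that $P'$ cannot
stay positive as $X\to-\infty$, which proves (ii). The model (\ref{btv}) saturates this bound.

For (iii), rescale $\psi\to\psi/\epsilon$ in (\ref{P}):
\begin{equation}
\epsilon^4P(\epsilon^{-2})=\max_\psi\Big[s(\psi)-\sum_k\epsilon^{4-k}v_k(\psi)\Big].
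\label{scale}
\end{equation}
The right-hand side is even in $\epsilon$ and equals $a=\max(s-v_4)>0$ at $\epsilon=0$. For
$|\epsilon|\leq1$ the maximizers lie in a fixed ball, so (\ref{scale}) becomes convex after
adding $C\epsilon^2$. Being even, it then has a right derivative $b\geq0$ at the origin, and it
is bounded below by $a+b\epsilon-C\epsilon^2$. This is (iii).

We now prove sufficiency, which takes three steps. The first is to pass to the Legendre
transform
\begin{equation}
U(s)=\max_{X\geq X_c}[sX-P(X)]\,,\qquad P(X)=\max_{s\geq0}\,[Xs-U(s)]\,,
\label{leg}
\end{equation}
which is the generally nonrenormalizable potential of \cite{btv,br}. It is enough to find a
quartic $v(s,y)$ with $v_4>0$ and $\min_yv=U(s)$.

By (ii), the maximizer $X=U'(s)$ in (\ref{leg}) is unique and Lipschitz in $s\geq0$, with
constant $1/\kappa$. By (iii), at large $s$,
\begin{equation}
U=\frac{s^2}{4a}-b\Big(\frac{s}{2a}\Big)^{3/2}+\tilde R(s)\,,\qquad
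\tilde R=o(s^{3/2})\,,\quad \tilde R\leq Cs\,.
\label{Uas}
\end{equation}
Indeed, the trial value $X=s/(2a)$ gives $\tilde R\geq-R(s/(2a))$. Replacing $bX^{3/2}$ by its
tangent at that value, and $R$ by $-CX$, gives the upper bound.

To treat all values of $s$ at once we define
\begin{equation}
h(\epsilon)=\epsilon^4\,U(\epsilon^{-2}-1)\,,\qquad 0<|\epsilon|\leq\epsilon_*\,,
\qquad h(0)=\frac1{4a}\,.
\end{equation}
Here $\epsilon_*=1$, unless $U$ continues analytically through $s=0$, in which case we use that
continuation and take $\epsilon_*$ slightly larger. By (\ref{Uas}),
$h=h(0)-b(2a)^{-3/2}|\epsilon|+\rho$, with $\rho=o(\epsilon)$ and $\rho\leq C\epsilon^2$. If
$\rho$ is not identically zero near the origin, its leading Puiseux term has an exponent larger
than 1, and a negative coefficient if that exponent is below 2. Hence $h''$ is bounded above near the
origin, and $h'$ is continuous on $[0,\epsilon_*]$ with right derivative $h'(0)\leq0$. Away from
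the origin $h'$ is Lipschitz. So $h-C\epsilon^2$ is concave, and
\begin{equation}
h(e)\leq h(\bar\epsilon)+h'(\bar\epsilon)(e-\bar\epsilon)+C(e-\bar\epsilon)^2\,,\qquad
0\leq\bar\epsilon\leq\epsilon_*\,,\quad|e|\leq\epsilon_*\,.
\label{semi}
\end{equation}

The second step encodes $h$ in quadratic equations. We construct polynomials $E_i$ of degree at
most two, and a polynomial $G$ of degree at most three, in variables
$w=(\epsilon,p,q,\ldots)\in\mathbb{R}^n$, with the following properties.
\begin{enumerate}
\item[(a)] The set $\Gamma$ on which all $E_i$ vanish is a compact smooth curve, possibly
disconnected. At each of its points the common kernel of the $dE_i$ is the tangent line. One of
the $E_i$ is $|w|^2-r_0^2$, for some constant $r_0$.
\item[(b)] On $\Gamma$ we have $p=h(\epsilon)$ and $q=h'(\epsilon)$, and the range of
$\epsilon$ is $[0,\epsilon_*]$.
\item[(c)] On $\Gamma$ we have $G=0$ and $dG=dp-q\,d\epsilon$, the latter in all directions of
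$\mathbb{R}^n$.
\end{enumerate}
Properties (a) and (b) are an elementary variant of the Artin-Mazur lifting of algebraic
functions \cite{am}. Property (c) adapts an idea from exact penalty methods \cite{dg}, where
Lagrange multipliers are treated as additional variables.

Mark the endpoints of $[0,\epsilon_*]$ and the points where $h$ is not analytic. Cut the interval
at these points, and once more between each neighboring pair. Parametrize a piece with marked
end $\epsilon_0$ and other end $\epsilon_1$ by
\begin{equation}
\epsilon=\epsilon_0+(\epsilon_1-\epsilon_0)\,t^k\,,\qquad \hat t^{\,2}=t(1-t)\,.
\label{circ}
\end{equation}
The second equation describes a circle and restricts $t$ to $[0,1]$. For suitable $k$, both $h$
and $h'$ extend to analytic functions of $t$ on a neighborhood of $[0,1]$.

Let $f(t)$ be either of these two functions, and let $F(t,f)=0$ be a nontrivial polynomial
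relation of least degree in $f$. Then $F_f(t,f(t))$ is not identically zero. Let $A(t)$ be the
monic polynomial whose roots are its zeros in $[0,1]$, with multiplicity. Hermite interpolation
gives a polynomial $B$ such that $f=B+A^2\phi$, with $\phi$ analytic near $[0,1]$. Define
\[
\tilde F(t,\zeta)=\frac{F(t,B+A^2\zeta)}{A^3}
=\frac{F_f(t,f(t))}{A}\,(\zeta-\phi)+A\,(\zeta-\phi)^2\,(\cdots)\,,
\]
where the last factor is analytic in $t$ and polynomial in $\zeta$. The second form, which is
Taylor's formula, shows that $\tilde F$ has no poles at the roots of $A$, so it is a polynomial.
It also shows that $\phi(t)$ is a simple root for every $t\in[0,1]$. By compactness there is a
$\delta>0$ such that no other root lies within $2\delta$ of $\phi(t)$. Choose a polynomial
$\phi_0$ with $|\phi_0-\phi|<\delta$ on $[0,1]$. For each such $t$ the equations
\begin{equation}
\tilde F(t,\zeta)=0\,,\qquad(\zeta-\phi_0(t))^2+\hat\zeta^{\,2}=\delta^2\,,\qquad
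f=B(t)+A(t)^2\zeta
\label{etale}
\end{equation}
have exactly two real solutions $(\zeta,\hat\zeta,f)$. Both have $f=f(t)$ and $\hat\zeta\neq0$,
and the Jacobian in these three unknowns is triangular and invertible.

Equations (\ref{circ}), together with one copy of (\ref{etale}) for $p$ and one for $q$, are
eight equations $E^{(j)}_i=0$ in nine variables, where $j$ labels the piece. Their differentials
are independent at every solution. To join the pieces, add a variable $\iota$ and impose
\[
\prod_j(\iota-j)=0\,,\qquad\sum_jE_i^{(j)}\prod_{j'\neq j}(\iota-j')=0\,.
\]
Next reduce all degrees to two by introducing a variable for each monomial that is needed, with
defining equations of the form $w_l=w_{l'}w_{l''}$. After both operations the differentials are
still independent, and the solution set is a compact smooth curve satisfying (b).

By (b), the form $dp-q\,d\epsilon$ annihilates the tangent to this curve. Hence, along it,
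\begin{equation}
dp-q\,d\epsilon=\sum_i\nu_i\,dE_i
\label{mult}
\end{equation}
with unique smooth coefficients $\nu_i$. Adjoin the $\nu_i$ as variables and put
$G=\sum_i\nu_iE_i$, summed over the equations introduced so far. Then adjoin the components of
(\ref{mult}) as further equations. They have degree at most two, and their Jacobian in the
$\nu_i$ is injective. Finally add one more variable and the equation $|w|^2=r_0^2$, with $r_0$ so
large that this variable never vanishes on the solution set. This establishes (a)--(c).

Let $d$ be the distance from $w$ to $\Gamma$. Then
\begin{equation}
\sum_iE_i(w)^2\geq c\,(d^2+d^4)\,.
\label{err}
\end{equation}
This follows near $\Gamma$ from the condition on the $dE_i$, far away from the equation of the
sphere, and in between by compactness.

The third step is to write down the potential. Take a complex field $z\in\mathbb{R}^2$, with
$s=|z|^2/2$, and neutral fields $y_1,\ldots,y_n$. For $y_1\neq0$ define
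\[
w=\frac{(1,y_2,\ldots,y_n)}{y_1}\,,\qquad\eta=\frac{1+s}{y_1^2}-1\,,\qquad
\Delta=y_1^4\Big[\eta^2+\sum_iE_i(w)^2\Big],
\]
and set
\begin{equation}
v(s,y)=y_1^4\,L+K\Delta\,,\qquad L=p+\left(2p-\tfrac12\epsilon q\right)\eta-G(w)\,.
\label{v}
\end{equation}
The factor $y_1^4$ clears all denominators, so $v$ and $\Delta$ are polynomials of degree at most
four in $(z,y)$. In the same variables
\[
U(s)=y_1^4\,(1+\eta)^2\,h(e)\,,\qquad e=\frac{\epsilon}{\sqrt{1+\eta}}\,,\qquad|e|\leq1\,.
\]
We claim that
\begin{equation}
L\geq(1+\eta)^2h(e)-C\,(\eta^2+d^2+d^4)\,.
\label{claim}
\end{equation}
Suppose first that $|\eta|\leq1/2$ and $d\leq1$, and let bars refer to a point of $\Gamma$ nearest
to $w$. By (c),
\[
L=\bar p+\bar q\,(\epsilon-\bar\epsilon)
+\left(2\bar p-\tfrac12\bar\epsilon\bar q\right)\eta+O(\eta^2+d^2)\,.
\]
Since $e-\bar\epsilon=\epsilon-\bar\epsilon-\bar\epsilon\eta/2+O(\eta^2+d^2)$, property (b) and
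(\ref{semi}) bound $(1+\eta)^2h(e)$ from above by an expression of the same form. This proves
(\ref{claim}) in this region. Outside it $\eta^2+d^4\geq1/4$, and both $|L|$ and
$(1+\eta)^2|h(e)|$ are at most $C(1+\eta^2+|w|^4)$, hence at most $C(\eta^2+d^4)$. So
(\ref{claim}) holds there too.

By (\ref{err}) and (\ref{claim}), a sufficiently large but finite $K$ gives
\begin{equation}
v(s,y)\geq U(s)+\Delta(s,y)\,,
\label{key}
\end{equation}
and this extends to $y_1=0$ by continuity. For any $s\geq0$ we may choose $y_1=\sqrt{1+s}$ and a
point of $\Gamma$ with $\epsilon=1/y_1$. There $\Delta=0$ and $v=y_1^4h(\epsilon)=U(s)$. Thus
$\min_yv=U$. Finally, the terms of fourth order in (\ref{key}) give
\[
v_4\geq\frac{s^2}{4a}+(s-y_1^2)^2+(y_2^2+\cdots+y_n^2-r_0^2y_1^2)^2\,,
\]
which is positive away from the origin. This completes the proof of (A).

An effective lagrangian is normally trusted only on a bounded range $[X_0,X_1]$, and there
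condition (iii) imposes nothing. Indeed, a continuously differentiable semialgebraic $P$ with
$P'\geq0$ and $P''\geq\kappa$ on this range can be continued by a constant to the left and by a
parabola to the right. We note three consequences.

First, every polynomial or rational ghost condensate is completed exactly from its condensation
point up to any $X_1$, provided $P$ is regular and $P''>0$ on that closed range. The same holds for the
Chaplygin gas $P=-\sqrt{1-X}$ on any compact range with $X<1$.

Second, the law $P=(X-1)_+^{\nu}$ can be completed near $X=1$ if and only if $\nu$ is rational and
$1<\nu\leq2$. In particular, no number of scalars with any charges produces $(X-1)_+^3$,
although that model obeys the NEC and is subluminal.

Third, a function with $k\geq2$ continuous derivatives on $[X_0,X_1]$ is a $C^k$ limit of
completable ones if and only if $P'\geq0$ and $P''\geq0$. For the `if' part, approximate $P''$ by
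strictly positive polynomials and integrate twice. When $X>0$ and $P'>0$, the condition $P''\geq0$
says that $c_s^2=P'/(P'+2XP'')$ lies in $(0,1]$. Thus the NEC and subluminality are the only
constraints that survive at finite precision.

We next check the Thomas-Fermi approximation against the full field equations. For a single complex
field with a power-law potential in Minkowski space-time, which includes (\ref{btv}), this was done
by Salvi \cite{sal} using a modulated stress tensor. We extend his method to the potentials
(\ref{v}) and to curved space-time.

Let $I\subset[0,\infty)$ be a compact interval on which $U$ is analytic and $U'>0$, with $U''>0$
except possibly at $s=0$. A ghost condensate with $P'(1)=0$, analytic and with $P''>0$ from $X=1$
onwards, is of this kind, with $I$ starting at $s=0$. So is the $3/2$ law. In constructing $\Gamma$,
place the extra cuts outside the range of $\epsilon$ that corresponds to $I$. Then $\epsilon$ is a local
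coordinate on $\Gamma$ over that range. By (a) and (\ref{key}), the function
${\cal N}=v-U\geq0$ has the following property.
\begin{enumerate}
\item[(d)] For $s\geq0$ near $I$, ${\cal N}$ vanishes exactly on finitely many disjoint smooth
graphs $y=y^{(k)}(s)$, and its Hessian in $y$ is positive definite there.
\end{enumerate}

Fix a smooth space-time slab $0\leq t\leq T$ whose spacelike slices $\Sigma_t$ are compact and
without boundary. On it take a smooth solution of the $P(X)$ theory,
\begin{equation}
u_\mu=\theta_{,\mu}\,,\qquad X=U'(\sigma)\,,\qquad\nabla^\mu(\sigma u_\mu)=0\,,\qquad
\sigma=P'(X)\in I\,,
\label{flow}
\end{equation}
with $u^\mu$ future directed. We allow $\sigma$ to vanish. Given any smooth solution $\chi$ of the
full theory, define $\psi$ by (\ref{rot}) using this $\theta$. The phase of $\chi$ itself is never
needed. Put
\begin{equation}
D_\mu=\frac{\psi_{,\mu}}{m}\,,\qquad W=v-Xs+P(X)={\cal N}(s,y)+{\cal B}(s,\sigma)\,,
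\end{equation}
where ${\cal B}=U(s)-U(\sigma)-U'(\sigma)(s-\sigma)\geq0$. The deviation from (\ref{flow}) is
measured by
\begin{equation}
{\cal E}(t)=\int_{\Sigma_t}{\cal H}\,,\qquad{\cal H}=\tfrac12\sum_\mu|D_\mu|^2+W\,,
\end{equation}
with the components taken in an orthonormal frame adapted to $\Sigma_t$.

\medskip\noindent
{\bf (B)} {\it There are constants $C$ and $m_0$, independent of $m$ and $\chi$, such that}
\begin{equation}
{\cal E}(t)\leq C\left[{\cal E}(0)+m^{-2}\right],\qquad0\leq t\leq T\,,\quad m\geq m_0\,.
\label{est}
\end{equation}

To prove this, let $j_\mu=Q\psi\cdot D_\mu$. In units of $M^4$, the conserved current and the
stress tensor of the full theory are
\begin{align}
J_\mu&=j_\mu+2su_\mu\,,\nonumber\\
T_{\mu\nu}&=\tau_{\mu\nu}+u_\mu j_\nu+u_\nu j_\mu+2su_\mu u_\nu-g_{\mu\nu}(u\cdot j+P)\,,
\label{T}\\
\tau_{\mu\nu}&\equiv D_\mu\cdot D_\nu-g_{\mu\nu}\left(\tfrac12D^\rho\cdot D_\rho-W\right).\nonumber
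\end{align}
With $\xi^\mu=u^\mu/X$ they obey $\tau_{\mu\nu}\xi^\nu=T_{\mu\nu}\xi^\nu-J_\mu+P\xi_\mu$. Write
$\dot X=u^\mu X_{,\mu}$ and $\omega=\nabla^\mu u_\mu/X$. Because $u_\mu$ is a gradient,
\[
u^\nu\nabla_\mu\xi_\nu=-\frac{X_{,\mu}}{2X}\,,\qquad
u^\mu\nabla_\mu\xi_\nu=\frac{X_{,\nu}}{2X}-\frac{u_\nu\dot X}{X^2}\,,\qquad
\nabla^\mu\xi_\mu=\omega-\frac{\dot X}{X^2}\,.
\]
The two conservation laws and $P_{,\mu}=\sigma X_{,\mu}$ then give
\begin{equation}
\nabla^\mu(\tau_{\mu\nu}\xi^\nu)=\tau^{\mu\nu}\nabla_\mu\xi_\nu-\omega\,u\cdot j
-(s-\sigma)\frac{\dot X}{X}\,.
\label{id1}
\end{equation}
Each of the last two terms is of first order in the deviation, so we must show that they cancel to
that order. Regard $W$ as a function of $\psi$ and $\sigma$. By (\ref{flow}),
$\dot X=-\omega X\sigma U''(\sigma)$, so the last term equals $-\omega\sigma\partial_\sigma W$. For
the other term we use the full field equation,
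\begin{equation}
m^{-1}\nabla^\mu D_\mu+2Qu^\mu D_\mu+m^{-1}\omega XQ\psi+\partial_\psi W=0\,.
\label{eom}
\end{equation}
Choose disjoint thin tubes around the graphs in (d), lying over a neighborhood of $I$ in $s\geq0$.
Let $Y(s,y)$ be smooth, of compact support, and equal to $s\,dy^{(k)}/ds$ in the $k$th tube. Define the
vector field $Z=(z/2,Y)$ on field space, and let $Z'$ be its Jacobian, which is bounded. The scalar
product of (\ref{eom}) with $Z$ is
\[
u\cdot j=Z\cdot\partial_\psi W+m^{-1}\nabla^\mu(Z\cdot D_\mu)-D^\mu\cdot Z'D_\mu\,.
\]
Hence
\begin{align}
\nabla^\mu\Big(\tau_{\mu\nu}\xi^\nu+\frac{\omega}{m}Z\cdot D_\mu\Big)
={}&\tau^{\mu\nu}\nabla_\mu\xi_\nu+\omega\,D^\mu\cdot Z'D_\mu
+\frac{\omega^{,\mu}}{m}\,Z\cdot D_\mu\nonumber\\
&-\omega\,(Z\cdot\partial_\psi+\sigma\partial_\sigma)W\,.
\label{id2}
\end{align}
The required cancellation is the inequality
\begin{equation}
|(Z\cdot\partial_\psi+\sigma\partial_\sigma)W|\leq CW\,,\qquad\sigma\in I\,.
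\label{canc}
\end{equation}
Inside a tube, $Z\cdot\partial_\psi$ acts as $s\partial_s$ at fixed $y-y^{(k)}(s)$. Applied to
${\cal N}$ it gives $O(|y-y^{(k)}|^2)$, which is at most $C{\cal N}$ by (d). Moreover,
\[
{\cal B}=\int_\sigma^s(s-x)\,U''(x)\,dx\,,\qquad
(s\partial_s+\sigma\partial_\sigma){\cal B}=\int_\sigma^s(s-x)\left[2U''+xU'''\right]dx\,.
\]
Near $I$ we have $|xU'''|\leq CU''$, since $U''$ is analytic and can vanish only at $x=0$. This proves
(\ref{canc}) in the tubes. Outside them $W$ is strictly positive, and $v_4>0$ gives
$W\geq c(1+|\psi|^4)$. The left-hand side of (\ref{canc}) is at most $C(1+|\psi|^4)$, so the
inequality holds there as well.

Since $|Z|^2\leq C(1+W)$, the right-hand side of (\ref{id2}) is at most $C({\cal H}+m^{-2})$ in
absolute value for large $m$. Since $\xi^\mu$ is future timelike and $W\geq0$, the flux density of
$\tau_{\mu\nu}\xi^\nu$ through $\Sigma_t$ lies between $c{\cal H}$ and $C{\cal H}$. The flux density
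of the second term on the left is at most $\frac c2{\cal H}+Cm^{-2}$ in absolute value, again for large
$m$. Integrating (\ref{id2}) over the slab and applying Gronwall's inequality yields (\ref{est}).

Initial data with ${\cal E}(0)=O(m^{-2})$ always exist. Take $z=(\sqrt{2\sigma+m^{-2}},0)$ and
$y=y^{(1)}(\sigma)$, with vanishing normal derivatives of $\psi$. The gradient of $z$ is bounded
uniformly in $m$, because a smooth nonnegative $\sigma$ on $\Sigma_0$ obeys
$|\vec\nabla\sigma|^2\leq C\sigma$. For such data, (\ref{T}) and (\ref{est}) imply
\begin{equation}
\int_{\Sigma_t}\left|T_{\mu\nu}-\left(2P'u_\mu u_\nu-g_{\mu\nu}P\right)\right|\;\longrightarrow\;0
\qquad(m\to\infty)\,,
\end{equation}
uniformly on the slab. If $U''>0$ on all of $I$, then ${\cal B}\geq c(s-\sigma)^2$ and the error is
$O(1/m)$. So although the phase of the charged field loses its meaning where $P'=0$, as stressed in
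\cite{brv}, the stress tensor of the $P(X)$ theory is reproduced there too.

The same identity excludes growing holes. For a homogeneous condensate in Minkowski space-time with
$\sigma>0$, the right-hand side of (\ref{id1}) vanishes, so ${\cal E}$ is conserved. The region in
which $s\leq\sigma/2$ therefore has volume at most ${\cal E}/{\cal B}(\sigma/2,\sigma)$ at all times,
whatever the size of the initial disturbance.

The classification carries over to gauged ghost condensates \cite{che}. As in \cite{btv}, gauge the
$U(1)$ and absorb $m\theta_{,\mu}$ into the vector field $A_\mu$. The Thomas-Fermi lagrangian is then
the Maxwell term plus $M^4P(A_\mu A^\mu/m^2)$, with $P$ again given by (\ref{P}). Thus (A) also lists
all the vector potentials that arise in this way from Abelian Higgs models with $v_4>0$.

We turn to loops. The quartic couplings of (\ref{L}) grow in the UV. A single quartic coupling can
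be made asymptotically free by adding fermions and non-Abelian gauge fields \cite{cel,gis}, but this
fixes its ratio to the other couplings, whereas (\ref{v}) has many prescribed quartic terms. The way
out is to move all the information about $P$ into terms of degree three or less.

\medskip\noindent
{\bf (C)} {\it Let $P$ satisfy (i)--(iii), and let $X_1$ be arbitrary. For sufficiently small $m/M$
there is a renormalizable theory whose tree-level Thomas-Fermi lagrangian equals $M^4P(X)$ for all
$X\leq X_1$, and whose gauge, Yukawa and quartic couplings are all asymptotically free.}
\medskip

Start from (\ref{v}). If $n$ is odd, add a neutral field with potential $y^2+y^4$. Group the real fields
in pairs, with $s_0=s$ and $s_A=(y_{2A-1}^2+y_{2A}^2)/2$ for $1\leq A\leq n/2$. The polynomial $v_4$ is a
quadratic form in the monomials $s$ and $y_iy_j$, and the squares of these monomials add up to
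$s^2+|y|^4$. For large $\Lambda_0$, therefore, $\Lambda_0(s^2+|y|^4)-v_4$ is a sum of squares. So is
\[
2n\sum_{A\geq1}s_A^2-|y|^4=4\sum_{1\leq A<B}(s_A-s_B)^2\,.
\]
With $\Lambda=2n\Lambda_0$ it follows that
\begin{equation}
\Lambda\sum_{A\geq0}s_A^2-v_4=\sum_kS_k^2\,,
\label{sos}
\end{equation}
where each $S_k$ is linear in $s$ and the $y_iy_j$. For each $k$ introduce a further neutral pair
$(\alpha_k,\beta_k)$, and define
\begin{equation}
\tilde v=v+\sum_k\Big[(\alpha_k-S_k)^2+\frac{\Lambda}{4}\left(\alpha_k^2+\beta_k^2-r_1^2\right)^2\Big].
\label{vt}
\end{equation}
Choose $s_{\max}$ with $U'(s_{\max})\geq X_1$. The minimizers of $v$ at fixed $s\leq s_{\max}$ form a
bounded set, and we take $r_1$ larger than all the $|S_k|$ on it. The minimum of $\tilde v$ over the
neutral fields then equals $U(s)$ for $s\leq s_{\max}$, and is at least $U(s)$ beyond. So $P$ is
unchanged for $X\leq X_1$. Property (d) is preserved if $s_{\max}$ lies beyond $I$, and hence so is (B).

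By (\ref{sos}), the quartic part of $\tilde v$ is $\Lambda\sum s_A^2$, where the sum now includes the new
pairs. In terms of canonically normalized complex fields $\Phi_A$ the potential reads
\begin{equation}
\lambda\sum_A|\Phi_A|^4+(\mbox{terms of degree}\leq3)\,,\qquad\lambda=\Lambda\,\frac{m^4}{M^4}\,.
\end{equation}
Now give each $\Phi_A$ its own $SU(3)$ gauge sector with six Dirac triplets. The scalars remain singlets,
and each couples to two of its triplets through $-g_Y\Phi_A\bar\Psi_1\Psi_2+{\rm h.c.}$ In the sector
$A=0$, $\Psi_1$ carries the $U(1)$ charge of $\Phi_0$. This assignment is vectorlike, so the symmetry has
no anomaly and allows Dirac masses. We take these large enough that no Fermi sea forms for $X\leq X_1$.
The new fields vanish at tree level and do not affect $P$.

In minimal subtraction, terms of dimension below four do not enter the running of the dimensionless
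couplings, so the sectors run independently. With $\partial=16\pi^2\,d/d\ln\mu^2$, the one-loop equations
in each sector are
\begin{align}
\partial g^2&=-7g^4\,,\qquad\partial g_Y^2=g_Y^2\,(7g_Y^2-8g^2)\,,\nonumber\\
\partial\lambda&=10\lambda^2+12g_Y^2\lambda-6g_Y^4\,.
\label{rg}
\end{align}
The first is that of QCD with six flavors. For a single chiral Yukawa term, the other two right-hand
sides are $g_Y^2[(1+3)g_Y^2-8g^2]$ and $10\lambda^2+6g_Y^2\lambda-3g_Y^4$ \cite{salvio}. Our coupling
consists of two such terms, on disjoint Weyl fields, which doubles the closed fermion loops. Equations
(\ref{rg}) have the solution
\begin{equation}
g_Y^2=\frac{g^2}{7}\,,\qquad\lambda=\ell\,g_Y^2\,,\qquad10\ell^2+61\ell-6=0\,,
\end{equation}
with positive root $\ell=(\sqrt{3961}-61)/20$. Along this trajectory all three couplings stay positive and
fall like $1/\ln\mu$. Their overall size is free, so we can impose $\lambda=\Lambda m^4/M^4$ at $\mu=m$,
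and they are all small when $m/M$ is small. This proves (C), with asymptotic freedom understood in the
usual perturbative sense.

These results have definite limits. The matching to $P$ is exact at tree level and requires tuned
couplings. Loop corrections to $P$ are formally of order $m^4/M^4$, with a coefficient that depends on the
completion and that we have not estimated. The necessity part of (A) concerns the ground states of scalar
theories with $v_4>0$, and does not cover metastable branches, Fermi seas or vector exchange. The estimate
(B) treats the metric as given, and holds only while the flow is smooth. We have not matched the
higher-derivative operators of \cite{ark}.

In summary, the unholey condensate of \cite{btv} is one member of a class that conditions (i)--(iii)
describe completely. Every member has a renormalizable scalar progenitor that obeys the NEC and, up to any
chosen value of $X$, a weakly coupled progenitor without a Landau pole. On a bounded range these
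lagrangians are dense among all those with $P'\geq0$ and $P''\geq0$, and on their analytic branches the
Thomas-Fermi approximation is controlled down to the condensation point.

\end{document}
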